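# A proof of the generalized quadrangulation relation without characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang's generalization of the Jackson–Visentin quadrangulation relation expresses the generating series of $m$-hypermaps through that of $m$-constellations, in every genus. Its known proof rests on the character theory of the symmetric group and on Littlewood's factorization theorem. We give a short self-contained proof that uses no representation theory. An elementary lemma writes both series as determinants. At orbits of $m$-th roots of unity, the hypermap matrix splits into $m$ constellation matrices. We also show that the coefficients in the resulting counting formula satisfy a simple recurrence, which makes them positive integers.

## 1. The theorem, earlier proofs, and what is new

Fix $m\ge2$. Maps are drawn on closed connected oriented surfaces. An *$m$-hypermap* is a map whose faces are *hyperedges*, of degree $m$, and *hyperfaces*, of degree divisible by $m$, such that each edge separates a hyperedge from a hyperface. Each edge is oriented with its hyperedge on the right. An *$m$-constellation* is an $m$-hypermap with a vertex colouring that reads $1,\dots,m$ clockwise around every hyperedge. All maps are rooted at an edge. In a constellation, the root starts at a vertex of colour 1.

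Let $H(x,\mathbf y,z,u)$ be the generating series of rooted $m$-hypermaps. Here $x$ marks vertices, $y_k$ marks hyperfaces of degree $mk$, $z$ marks hyperedges, and $u$ marks twice the genus. Let $C(x_1,\dots,x_m,\mathbf y,z,u)$ be the same series for constellations, with $x_i$ marking vertices of colour $i$.

**Theorem A** (Fang [F1, Theorem 4.1]).
$$
H(x,\mathbf y,z,u)=m\sum_{j=1}^m C\Big(\frac{x+(1-j)u}{m},\dots,\frac{x+(m-j)u}{m},\ \frac{\mathbf y}{m},\ m^{m-1}z,\ u\Big).
$$

We also prove the counting form of the theorem. For a partition $\mu$, let $H^{(g)}_\mu$ be the number of rooted $m$-hypermaps of genus $g$ with hyperface degrees $m\mu_1,m\mu_2,\dots$. For $\mathbf k=(k_1,\dots,k_{m-1})\in\mathbb Z_{\ge0}^{m-1}$, let $C^{(g,\mathbf k)}_\mu$ be the corresponding number of constellations carrying a set of $k_r$ marked vertices of colour $r$ for each $r<m$. Put $|\mathbf k|=\sum k_r$ and
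$$
\bar\jmath=\min(j,\,m+1-j),\qquad
\lambda_{r,j}=\begin{cases}r&\text{if } r+\bar\jmath\le m,\\ r-m&\text{otherwise,}\end{cases}
\qquad
c_{\mathbf k}=\frac1m\sum_{j=1}^m\prod_{r=1}^{m-1}\lambda_{r,j}^{\,k_r}.
$$
These are Fang's coefficients $c^{(m)}_{k_1,\dots,k_{m-1}}$.

**Theorem B** (Fang [F1, Theorem 4.2 and Corollary 4.6]). *Every $c_{\mathbf k}$ is a positive integer, and*
$$
H^{(g)}_\mu=\sum_{h=0}^g m^{2h}\sum_{|\mathbf k|=2g-2h}c_{\mathbf k}\,C^{(h,\mathbf k)}_\mu .
$$

The versions with hyperface degrees restricted to a set $mD$ follow by putting $y_k=0$ for $k\notin D$, or by summing over $\mu$.

### Earlier proofs

The case $m=2$ is due to Jackson and Visentin [JV1, JV2, JV3]. For general $m$, the only proof I know in the literature is Fang's [F1], [F2, §3.4]. It has four ingredients:

1. Frobenius's formula, which expands both series in irreducible characters.
2. The content formula for the eigenvalues of $\sum_\sigma x^{\ell(\sigma)}\sigma$, where $\ell$ counts cycles. Fang derives it from the Gelfand–Tsetlin basis.
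3. Littlewood's factorization of the characters $\chi^\theta_{m\mu}$ [L]. Fang proves it with the Murnaghan–Nakayama rule, $m$-quotients of partitions, and a sign analysis of ribbon tableaux.
4. A factorization of the content polynomial along the $m$-quotient.

Determinantal proofs of Littlewood's theorem, such as [AK, §4], replace only the third ingredient.

For $m=2$ there is also a random matrix proof, by Edelman and La Croix [EL], who credit the underlying decomposition to Forrester. It takes as input the joint eigenvalue densities of the Gaussian and Laguerre ensembles and their genus expansions. Dubach [D] found an analogous block decomposition for powers of Ginibre eigenvalues, which Dubach and Mai [DM] used to count $m$-hypermaps with one hyperface. A bijective proof is known for $m=2$, genus 1 and one face [BK].

### What is new

The theorems are Fang's, and the contribution here is the proof. We factor the whole generating series at once, instead of factoring its characters one by one. None of the four ingredients above is used, and neither are Schur functions or matrix integrals. Beyond elementary algebra and calculus, we assume only the standard encoding of maps by permutations and the exponential formula. The recurrence (11) for $c_{\mathbf k}$ also appears to be new.

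The individual devices have precedents, although each is proved below:

- Formula (3) is Goulden's cut-and-join operator [G]. Its form (5) is a case of the Laplace–Beltrami operator [S].
- The recursion for $\Omega_n$ is due to Jucys [J].
- Lehn and Sorger [LS] used the idea of identifying two operators through their commutation with $p_1$ and a cut-and-join operator.
- Determinant (6) is of the type known for hypergeometric tau functions [OS].
- Splitting an alternant at orbits of roots of unity goes back to Littlewood; see [AK, §4].

## 2. The two series

Let $\Lambda=\mathbb C[p_1,p_2,\dots]$. For $\pi\in S_n$, let $p_\pi$ be the monomial with one factor $p_k$ for each $k$-cycle of $\pi$. Extend this notation linearly to $\mathbb CS_n$. The elements
$$
\Omega_n=\sum_{\sigma\in S_n}x^{\ell(\sigma)}\sigma,\qquad K_n=\sum_{1\le i<j\le n}(i\ j)
$$
are central. Hence
$$
T_x\,p_\pi=p_{\Omega_n\pi},\qquad W p_\pi=p_{K_n\pi}\qquad(\pi\in S_n,\ n\ge0)
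$$
are well-defined linear operators on $\Lambda$. The operators $T_x$, for all $x$, commute with each other and with $W$.

We recall the encoding of maps by permutations [LZ, Chapter 1].

- Labelling the non-root edges associates to each rooted $m$-hypermap with $n$ hyperedges exactly $(mn-1)!$ transitive pairs $(\sigma,\tau)$ in $S_{mn}$ with $\tau$ of cycle type $m^n$. Vertices are the cycles of $\sigma$. Hyperfaces of degree $mk$ are the $mk$-cycles of $\sigma\tau$, and $\sigma\tau$ has no cycles of other lengths.
- Labelling the non-root hyperedges associates to each rooted $m$-constellation with $n$ hyperedges exactly $(n-1)!$ transitive tuples $(\sigma_1,\dots,\sigma_m)$ in $S_n$. Vertices of colour $i$ are the cycles of $\sigma_i$. Hyperfaces of degree $mk$ are the $k$-cycles of $\sigma_1\cdots\sigma_m$.

Each such pair or tuple comes from exactly one rooted map. There are $(mn)!/(m^nn!)$ permutations of type $m^n$. So the exponential generating series of all pairs and all tuples, transitive or not, are
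$$
\begin{aligned}
Z_H(x,\mathbf y,z)&=T_x\,e^{zp_m/m} &&\text{at } p_{mk}=y_k,\text{ and } p_k=0\text{ for } m\nmid k,\\
Z_C(x_1,\dots,x_m,\mathbf y,z)&=T_{x_1}\cdots T_{x_m}\,e^{zp_1}&&\text{at } p_k=y_k .
\end{aligned}
$$
Operators act on each coefficient of $z$ separately. The exponential formula gives
$$
H|_{u=1}=mz\,\partial_z\log Z_H,\qquad C|_{u=1}=z\,\partial_z\log Z_C. \tag{1}
$$
For a hypermap of genus $g$ with $v$ vertices, $f$ hyperfaces and $n$ hyperedges, Euler's formula reads
$$
2g=2+(m-1)n-v-f. \tag{2}
$$

## 3. Both series are determinants

Take variables $t_1,\dots,t_N$. For $F\in\Lambda$, let $F(t)$ be its value at $p_k=t_1^k+\dots+t_N^k$. Put
$$
\Delta=\det\big(t_i^{-j}\big)_{1\le i\le N,\ 0\le j<N}=\prod_{i<l}\big(t_l^{-1}-t_i^{-1}\big),\qquad \Phi F=\Delta\cdot F(t).
$$
For $x\in\mathbb C\setminus\mathbb Z$, define a diagonal operator on Laurent polynomials by
$$
G_x\,t^\alpha=\frac{\Gamma(x+\alpha_1)\cdots\Gamma(x+\alpha_N)}{\Gamma(x)\,\Gamma(x-1)\cdots\Gamma(x-N+1)}\;t^\alpha\qquad(\alpha\in\mathbb Z^N).
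$$

**Lemma.** $\Phi T_x=G_x\Phi$.

*Proof.* We show that $T_x$ and $G_x$ obey the same two commutation rules, and that these rules suffice. In operator identities, $p_k$ means multiplication by $p_k$, or by $p_k(t)$ on Laurent polynomials.

*Step 1: the rules for $T_x$.* Multiplying $\pi$ by a transposition $(i\ j)$ either joins two cycles or cuts one. Two given cycles of lengths $a$ and $b$ are joined by $ab$ transpositions. A cycle of length $a+b$ contains $a+b$ ordered pairs $(i,\pi^a(i))$, and each cuts it into cycles of lengths $a$ and $b$. Thus
$$
W=\frac12\sum_{a,b\ge1}\Big(ab\,p_{a+b}\frac{\partial^2}{\partial p_a\partial p_b}+(a+b)\,p_ap_b\frac{\partial}{\partial p_{a+b}}\Big). \tag{3}
$$

Regarding $\pi\in S_n$ as an element of $S_{n+1}$ multiplies $p_\pi$ by $p_1$. Also $K_{n+1}-K_n=\sum_{i\le n}(i\ \,n{+}1)$, and multiplying $\pi$ by this sum inserts $n+1$ into a cycle of $\pi$ in every possible way. This has two consequences:
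$$
[W,p_1]=\sum_{k\ge1}k\,p_{k+1}\frac{\partial}{\partial p_k},\qquad
\Omega_{n+1}=(x+K_{n+1}-K_n)\,\Omega_n .
$$
The term $x$ accounts for the permutations that fix $n+1$. Multiplying the second identity by $\pi\in S_n$ gives the second of the rules
$$
T_xW=WT_x,\qquad T_x\,p_1=\big(xp_1+[W,p_1]\big)\,T_x. \tag{4}
$$

*Step 2: the rules for $G_x$.* Write $\partial_i=\partial/\partial t_i$. The operator $\frac12\sum_i t_i^2\partial_i^2$ multiplies $t^\alpha$ by $\sum_i\binom{\alpha_i}2$. All monomials of $\Delta$ have the same exponents up to order, so this operator multiplies $\Delta$ by a constant $\varepsilon$. Put $E=\frac12\sum_i t_i^2\partial_i^2-\varepsilon$.

Raising $\alpha_i$ by one adds $\alpha_i$ to the eigenvalue of $E$ on $t^\alpha$, and multiplies that of $G_x$ by $x+\alpha_i$. Hence
$$
G_xE=EG_x,\qquad G_x\,p_1=\big(xp_1+[E,p_1]\big)\,G_x. \tag{4'}
$$

*Step 3: $E$ corresponds to $W$.* We have $E\Delta=0$ and $t_i^2\partial_i\Delta=\Delta\sum_{l\ne i}t_it_l/(t_i-t_l)$. By the product rule,
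$$
\Delta^{-1}E\big(\Delta F(t)\big)=\frac12\sum_i t_i^2\,\partial_i^2F(t)+\sum_{i\ne l}\frac{t_it_l}{t_i-t_l}\,\partial_iF(t).
$$
Expand the right side by the chain rule. The second derivatives of $F$ contribute $\frac12\sum_{a,b}ab\,p_{a+b}\,\partial^2F/\partial p_a\partial p_b$. The coefficient of $\partial F/\partial p_k$ is
$$
\frac k2\Big((k-1)p_k+\sum_{i\ne l}t_it_l\,\frac{t_i^{k-1}-t_l^{k-1}}{t_i-t_l}\Big)
=\frac k2\sum_{a=1}^{k-1}\Big(p_k+\sum_{i\ne l}t_i^at_l^{k-a}\Big)
=\frac k2\sum_{a=1}^{k-1}p_ap_{k-a}.
$$
Comparing with (3), we get
$$
\Phi W=E\Phi. \tag{5}
$$

*Step 4: the rules suffice.* Let $V$ be the subspace of all $F\in\Lambda$ with $\Phi T_xF=G_x\Phi F$. It contains $1$, since $T_x1=1$ and $G_x\Delta=\Delta$. If $F\in V$, then (4), (4′), (5) and $\Phi p_1=p_1\Phi$ give
$$
\begin{aligned}
\Phi T_x(WF)&=E\,G_x\Phi F=G_x\Phi(WF),\\
\Phi T_x(p_1F)&=\big(xp_1+[E,p_1]\big)G_x\Phi F=G_x\Phi(p_1F).
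\end{aligned}
$$
So $V$ is stable under $W$ and $p_1$. By Step 1, $[[W,p_1],p_k]=k\,p_{k+1}$. By induction, $V$ is stable under every $p_k$, and therefore $V=\Lambda$. ∎

Write $(x)_k=x(x+1)\cdots(x+k-1)$.

**Corollary.** *For $d\ge1$ and all $x_1,\dots,x_q$,*
$$
\Delta\cdot\big(T_{x_1}\cdots T_{x_q}e^{zp_d}\big)(t)=\det\Big(\sum_{k\ge0}\frac{z^k}{k!}\,t_i^{\,dk-j}\prod_{l=1}^q(x_l-j)_{dk}\Big)_{1\le i\le N,\ 0\le j<N}. \tag{6}
$$

*Proof.* For $q=0$, multiply row $i$ of the matrix defining $\Delta$ by $e^{zt_i^d}$. Each term in the expansion of the determinant uses every row and every column once. So applying $G_x$ amounts to multiplying each term $t_i^{dk-j}$ of column $j$ by $\Gamma(x+dk-j)/\Gamma(x-j)=(x-j)_{dk}$. Using the Lemma $q$ times proves (6) for non-integer $x_l$. Each coefficient of $z$ is polynomial in the $x_l$, so (6) holds for all values. ∎

## 4. Proof of Theorem A

Let $\zeta=e^{2\pi\sqrt{-1}/m}$. Take indeterminates $s_1,\dots,s_M$ and put $w_i=s_i^m$. Use the $N=mM$ distinct points
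$$
t_{(a,i)}=\zeta^as_i\qquad(0\le a<m,\ 1\le i\le M).
$$
Then $p_k(t)=0$ when $m\nmid k$, and $p_{mk}(t)=m\,p_k(w)$. This is exactly the specialization that defines $Z_H$, with $y_k=m\,p_k(w)$.

Apply (6) with $q=1$, $d=m$, and $z/m$ in place of $z$. It gives
$$
Z_H(x,\mathbf y,z)=\frac{\det A(z)}{\det A(0)},\qquad
A(z)_{(a,i),\,j}=\sum_{k\ge0}\frac{(z/m)^k}{k!}\,(\zeta^as_i)^{mk-j}\,(x-j)_{mk}.
$$
Index the columns by pairs $(r,b)$, where $j=mb+r$, $0\le r<m$ and $0\le b<M$. Grouping every $m$-th factor of the rising factorial gives
$$
(x-mb-r)_{mk}=m^{mk}\prod_{l=1}^m\big(x^{(r)}_l-b\big)_k,\qquad x^{(r)}_l=\frac{x+l-(r+1)}{m}.
$$
Therefore
$$
A(z)_{(a,i),(r,b)}=(\zeta^as_i)^{-r}\,A_r(z)_{i,b},\qquad
A_r(z)_{i,b}=\sum_{k\ge0}\frac{(m^{m-1}z)^k}{k!}\,w_i^{\,k-b}\prod_{l=1}^m\big(x_l^{(r)}-b\big)_k. \tag{7}
$$
In matrix form,
$$
A(z)=U\cdot\operatorname{diag}\big(A_0(z),\dots,A_{m-1}(z)\big),\qquad U_{(a,i),(r,i')}=\delta_{ii'}\,(\zeta^as_i)^{-r}.
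$$
The matrix $U$ does not depend on $z$, so $\det U$ cancels in $\det A(z)/\det A(0)$.

Each block $A_r(z)$ is the matrix of (6) in the variables $w_1,\dots,w_M$, with $q=m$, $d=1$, and $m^{m-1}z$ in place of $z$. So $\det A_r(z)/\det A_r(0)$ is a value of $Z_C$. Since $p_k(w)=y_k/m$, we obtain
$$
Z_H(x,\mathbf y,z)=\prod_{r=0}^{m-1}Z_C\Big(x^{(r)}_1,\dots,x^{(r)}_m,\ \frac{\mathbf y}m,\ m^{m-1}z\Big). \tag{8}
$$
The coefficient of $z^n$ on each side involves only $y_1,\dots,y_n$. The power sums $p_1(w),\dots,p_n(w)$ are algebraically independent when $M\ge n$. Hence (8) holds for indeterminate $\mathbf y$.

Apply $mz\,\partial_z\log$ to (8). By (1), the result is Theorem A at $u=1$, with summation index $r+1$. Finally, replace $(x,\mathbf y,z)$ by $(x/u,\ \mathbf y/u,\ u^{m-1}z)$ and multiply by $u^2$. By (2), this gives Theorem A for all $u$. ∎

## 5. Proof of Theorem B

**The formula.** Let $Q_h(x_1,\dots,x_m)$ count rooted constellations of genus $h$ with hyperface degrees $m\mu$, by their numbers of vertices of each colour. This polynomial is symmetric, because the operators $T_{x_i}$ commute.

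On the right side of Theorem A, a constellation of genus $h$ carries the factor $m^{1-v-f+(m-1)n}$, which equals $m^{2h-1}$ by (2). Setting $x=1$ and extracting coefficients gives
$$
H^{(g)}_\mu=\sum_{h=0}^g m^{2h}\cdot\frac1m\sum_{j=1}^m\,[u^{2g-2h}]\;Q_h\big(1+(1-j)u,\dots,1+(m-j)u\big). \tag{9}
$$
Replacing $j$ by $m+1-j$ negates the set of shifts $\{1-j,\dots,m-j\}$. Since $Q_h$ is symmetric, this does not change the coefficient of an even power of $u$. So we may replace $j$ by $\bar\jmath$ in each summand of (9).

The shifts $1-\bar\jmath,\dots,m-\bar\jmath$ are a rearrangement of $\lambda_{1,j},\dots,\lambda_{m-1,j},0$. By symmetry and the binomial theorem, the $j$-th summand is therefore
$$
[u^{2g-2h}]\;Q_h\big(1+\lambda_{1,j}u,\dots,1+\lambda_{m-1,j}u,\ 1\big)=\sum_{|\mathbf k|=2g-2h}C^{(h,\mathbf k)}_\mu\prod_{r=1}^{m-1}\lambda_{r,j}^{\,k_r}. \tag{10}
$$
Substituting (10) into (9) proves the formula.

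**The coefficients.** Put $P_{\mathbf k}=\prod_r r^{k_r}$. If $r\le m/2$, then $\lambda_{r,j}=r$ for every $j$, because $\bar\jmath\le(m+1)/2$. If $r>m/2$, then $|\lambda_{r,j}|\le r$. Hence $c_{\mathbf k}\le P_{\mathbf k}$ always, and $c_{\mathbf k}=P_{\mathbf k}$ when $k_r=0$ for all $r>m/2$.

In the remaining case, let $r>m/2$ be the largest index with $k_r>0$. Let $\mathbf k'$ be $\mathbf k$ with $k_r$ lowered by one. We have
$$
\lambda_{r,j}=m\cdot\mathbf 1[\bar\jmath\le m-r]-(m-r).
$$
Exactly $2(m-r)$ values of $j$ satisfy $\bar\jmath\le m-r$. For these values, $\lambda_{l,j}=l$ for every $l\le r$, so $\prod_l\lambda_{l,j}^{k'_l}=P_{\mathbf k'}$. Splitting off one factor $\lambda_{r,j}$ in the definition of $c_{\mathbf k}$ therefore gives
$$
c_{\mathbf k}=(m-r)\,\big(2P_{\mathbf k'}-c_{\mathbf k'}\big). \tag{11}
$$
This is an integer by induction on $|\mathbf k|$. It is positive because $c_{\mathbf k'}\le P_{\mathbf k'}$. ∎

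**Example.** Take $m=5$ and one hyperedge. The only constellation is the planar pentagon. Recurrence (11) and its initial values give
$$
c_{1100}=c_{1010}=c_{0101}=2,\qquad c_{0110}=c_{0011}=4,\qquad c_{1001}=1,\qquad c_{1111}=8.
$$
Theorem B then gives $1$, $15$ and $8$ rooted hypermaps of genus $0$, $1$ and $2$. The total is $24$, the number of $5$-cycles in $S_5$, as it must be.

## References

[AK] A. Ayyer and N. Kumari, *Factorization of classical characters twisted by roots of unity*, J. Algebra 609 (2022), 437–483.

[BK] J. Bettinelli and D. Korkotashvili, *Link between bipartite and general unicellular toroidal maps via slit–slide–sew bijections*, arXiv:2603.02179.

[D] G. Dubach, *Powers of Ginibre eigenvalues*, arXiv:1711.03151.

[DM] G. Dubach and H. A. Mai, *On a random matrix proof of a bipartite Harer–Zagier formula*, arXiv:2606.05430.

[EL] A. Edelman and M. La Croix, *The singular values of the GUE (less is more)*, arXiv:1410.7065.

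[F1] W. Fang, *A generalization of the quadrangulation relation to constellations and hypermaps*, arXiv:1311.6991.

[F2] W. Fang, *Enumerative and bijective aspects of combinatorial maps: generalization, unification and application*, PhD thesis, arXiv:1608.00881.

[G] I. P. Goulden, *A differential operator for symmetric functions and the combinatorics of multiplying transpositions*, Trans. Amer. Math. Soc. 344 (1994), 421–440.

[J] A.-A. A. Jucys, *Symmetric polynomials and the center of the symmetric group ring*, Rep. Math. Phys. 5 (1974), 107–112.

[JV1] D. M. Jackson and T. I. Visentin, *A character-theoretic approach to embeddings of rooted maps in an orientable surface of given genus*, Trans. Amer. Math. Soc. 322 (1990), 343–363.

[JV2] D. M. Jackson and T. I. Visentin, *Character theory and rooted maps in an orientable surface of given genus: face-colored maps*, Trans. Amer. Math. Soc. 322 (1990), 365–376.

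[JV3] D. M. Jackson and T. I. Visentin, *A combinatorial relationship between Eulerian maps and hypermaps in orientable surfaces*, J. Combin. Theory Ser. A 87 (1999), 120–150.

[L] D. E. Littlewood, *Modular representations of symmetric groups*, Proc. Roy. Soc. London Ser. A 209 (1951), 333–353.

[LS] M. Lehn and C. Sorger, *Symmetric groups and the cup product on the cohomology of Hilbert schemes*, arXiv:math/0009131.

[LZ] S. K. Lando and A. K. Zvonkin, *Graphs on Surfaces and Their Applications*, Springer, 2004.

[OS] A. Yu. Orlov and D. M. Scherbin, *Hypergeometric solutions of soliton equations*, Theoret. and Math. Phys. 128 (2001), 906–926.

[S] R. P. Stanley, *Some combinatorial properties of Jack symmetric functions*, Adv. Math. 77 (1989), 76–115.
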